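\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\tgl}{\widetilde{\gl}_{\infty}}
\newcommand{\tgle}{\widetilde{\gl}_{\infty}^{e}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\NO}{\mathcal{N}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\bk}{{\bf k}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
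\numberwithin{equation}{section}
\begin{document}

\begin{center}
{\Large\bf Quotients and $\phi$-coordinated modules for the quantum vertex algebra associated to $\gl_{\infty}$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this paper, we extend the Jiang--Li correspondence between restricted $\gl_\infty$-modules and $\phi$-coordinated modules for a quantum vertex algebra to every nontrivial associate $\phi$ and every quotient algebra. We determine all the weak quantum vertex algebras that are generated on irreducible restricted modules, in terms of possibly infinite Young diagrams. We also show that the Jiang--Li algebra is $U(\gl_\infty)$ equipped with a derivation, whatever the level, and we disprove their conjecture that it is irreducible at generic level.
\end{abstract}

\section{Introduction}

Vertex algebras enter the representation theory of an affine Lie algebra in two stages (see \cite{fz}, \cite{ll}). First, the restricted modules of level $\ell$ are identified with the modules for a universal vertex algebra. Second, one determines the quotient of this vertex algebra which acts on a given module. For a standard module, this quotient is defined by a single relation.

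For the central extension $\tgl$ of $\gl_\infty$, the first stage was carried out by Jiang and Li \cite{jl1}. They used quantum vertex algebras in the sense of \cite{li1} (cf. \cite{ek}) and the $\phi$-coordinated modules of \cite{li2}, which depend on an associate $\phi(x,z)=e^{zp(x)d/dx}x$ with $p(x)\in\C((x))$. For each $\ell\in\C$ they constructed a non-degenerate quantum vertex algebra $V(\ell,0)$. Their main theorem (Theorem 4.4 of \cite{jl1}) states that for $\phi=xe^z$, the $\phi$-coordinated $V(\ell,0)$-modules are the restricted $\tgl$-modules of level $\ell$. They also treated $\phi=x+z$, and they conjectured that $V(\ell,0)$ is irreducible for generic $\ell$.

In this paper, we extend their theorem to all associates with $p\neq0$ and to all quotients of $V(\ell,0)$, and we carry out the second stage for all irreducible restricted modules.

We start by showing that $V(\ell,0)$ is an associative algebra with a derivation, that it does not depend on $\ell$, and that there is an explicit algebra isomorphism
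$$\Theta:U(\gl_\infty)\rightarrow V(\ell,0)$$
which matches two-sided ideals with ideals of the quantum vertex algebra (Theorem \ref{tstructure}). In particular, $V(\ell,0)$ is reducible at every level. In fact all its simple quotients are one-dimensional (Theorem \ref{tsimple}).

Our main result is Theorem \ref{tmain}. If $1/p(x)\in rx^{-1}+\C[[x]]$ for an integer $r$, then the $\phi$-coordinated modules $(W,Y_W)$ are the restricted modules for an explicit Lie algebra, and we compute $\ker Y_W$. For every other nonzero $p$, all the vertex operators are polynomials in one constant operator. For $\phi=xe^z$ the formula for the kernel reads
$$\ker Y_W=\Theta\big(\Ann_{U(\gl_\infty)}W\big).$$
Hence for every ideal $I$, the $\phi$-coordinated modules for $V(\ell,0)/\Theta(I)$ are the restricted modules annihilated by $I$. The theorem of Jiang and Li is the case $I=0$.

We then determine which quotients occur. To each Young diagram $\pi$, possibly with infinitely many rows and with rows of infinite length, we attach a quotient $V_\pi$ defined by Capelli-type relations. We prove that the weak quantum vertex algebras generated on irreducible restricted modules are exactly the $V_\pi$ (Theorem \ref{tyoung}). No weight or integrability assumption is made. Standard modules of level $\ell$ give $\pi=(\ell,\ell,\dots)$, and this quotient is defined by the single relation $b(b-1)\cdots(b-\ell)=0$ for one generator $b$.

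Several earlier works are closely related to ours. Li \cite{li3} proved that a change of coordinate does not alter the category of $\phi$-coordinated modules. In \cite{jl2}, Jiang and Li classified the irreducible objects in a subcategory of their category $C_{\rm fin}$; we extend this to all non-faithful irreducible objects of $C_{\rm fin}$. The isomorphism $\Theta$ is an instance of Mackey's theorem on dual bases \cite{ma}. Building on work of Zhilinskii, Penkov and Petukhov \cite{pp1}, \cite{pp2} classified the primitive ideals of $U(\fsl_\infty)$. The $\fsl_\infty$ analogue of Theorem \ref{tsimple} follows from their work, and the nonzero ideals in Theorem \ref{tyoung} restrict to ideals in their list. What we add on this side is the determination of the ideals that come from restricted modules. Our proofs do not use their classification. They use instead the normal ordering of Koszul and Olshanski (see \cite{ol}, \cite{ok}) and a theorem of De Concini, Eisenbud and Procesi \cite{dep}.

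The paper is arranged as follows. In Section 2, we introduce Lie algebras $\gl(Q)$ and compare the ideals of their enveloping algebras. In Section 3, we determine the structure of $V(\ell,0)$. In Section 4, we prove the main theorem. In Section 5, we study the quotients $V_\pi$. In Section 6, we apply these results to the other questions raised in \cite{jl1}.

\section{Lie algebras $\gl(Q)$ and their ideals}

In this preliminary section, we remove the central extension and introduce a family of Lie algebras containing all those we need. Throughout, $\N$ includes $0$, and ideals of associative algebras are two-sided.

Let $\C^\infty$ have basis $v_m$ $(m\in\Z)$, let $E_{m,n}$ be the matrix units of $\gl_\infty$, and set $U=U(\gl_\infty)$. For $S\subset\Z$, let $\C^S$ be the span of the $v_m$ with $m\in S$, and let $\gl_S$ be the span of the $E_{m,n}$ with $m,n\in S$. For finite $S$, the ideals of $U$ and of $U(\gl_S)$ are stable under conjugation by $\GL_S$, since this action is generated by exponentials of locally nilpotent inner derivations. For $c\in\C$, let $\chi_c$ be the character $E_{m,n}\mapsto c\delta_{m,n}$ of $U$.

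Set $\epsilon_m=1$ for $m\le0$ and $\epsilon_m=0$ for $m\ge1$. The Lie algebra $\tgl$ has a basis consisting of a central element $\bk$ and elements $\widetilde E_{m,n}$, with
$$[\widetilde E_{m,n},\widetilde E_{r,s}]=\delta_{n,r}\widetilde E_{m,s}-\delta_{m,s}\widetilde E_{r,n}+\delta_{n,r}\delta_{m,s}(\epsilon_m-\epsilon_n)\bk .$$
As is well known, this extension splits: the elements
\begin{equation}\label{eshift}
E_{m,n}=\widetilde E_{m,n}+\delta_{m,n}\epsilon_m\bk
\end{equation}
span a copy of $\gl_\infty$. We use (\ref{eshift}) to identify $\tgl$-modules of level $\ell$ with $\gl_\infty$-modules. A module $W$ is {\em restricted} if for all $m\in\Z$ and $w\in W$ we have $E_{m,n}w=0$ for $n$ large. We write $E(m,x)=\sum_{n\in\Z}E_{m,n}x^{m-n}$.

\begin{de}
A {\em paired space} is a vector space $Q$ with linearly independent linear forms $g\mapsto g[m]$ $(m\in\Z)$. We let $\gl(Q)$ be the Lie algebra of the associative algebra $\C^\infty\otimes Q$ with product
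$$(v_m\otimes g)(v_n\otimes h)=g[n]\,v_m\otimes h .$$
We put $\langle v_m,g\rangle=\tr(v_m\otimes g)=g[m]$. A {\em frame} on a finite set $S\subset\Z$ is a family $g=(g_n)_{n\in S}$ in $Q$ with $g_n[m]=\delta_{m,n}$ for $m,n\in S$.
\end{de}

Frames exist on every finite $S$. A frame $g$ gives an embedding
$$\iota_g:U(\gl_S)\rightarrow U(\gl(Q)),\qquad E_{m,n}\mapsto v_m\otimes g_n .$$

\begin{example}
(a) Let $\C^\infty_*$ be the span of the basis $v_n^*$ dual to the $v_n$. Then $\gl(\C^\infty_*)=\gl_\infty$.

(b) The polynomial ring $P=\C[s]$ is a paired space with $q[m]=q(m)$.

(c) For nonconstant $u\in\C((t))$, let $Q_u=\C((t))$ with $g[m]=\Res_t g(t)u(t)^{-m}$. These forms are independent because the powers of $u$ are.
\end{example}

\begin{lem}\label{lframe}
Let $J$ be an ideal of $U(\gl(Q))$. Then $J_S=\iota_g^{-1}(J)$ does not depend on the frame $g$ on $S$. The union $J^\flat$ of all $J_S$ is an ideal of $U$, and $J^\flat\cap U(\gl_S)=J_S$.
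\end{lem}

\begin{proof}
For frames $g,g'$ set $X=\sum_{n\in S}v_n\otimes(g_n'-g_n)$. Then $X^2=0$ in $\C^\infty\otimes Q$, so $\ad X$ is locally nilpotent on $U(\gl(Q))$ and $e^{-\ad X}$ preserves $J$. For $m,n\in S$ we have $[X,v_m\otimes g_n]=-v_m\otimes(g'_n-g_n)$, and this element commutes with $X$. Thus $e^{-\ad X}\iota_g=\iota_{g'}$. The rest follows because a frame on a set restricts to a frame on each subset.
\end{proof}

Fix an enumeration $m_0,m_1,\dots$ of $\Z$. Set $S_k=\{m_0,\dots,m_k\}$ and $q_k=\prod_{j<k}(s-m_j)\in P$. Since $q_k$ vanishes on $S_{k-1}$ and not at $m_k$, there is a basis $w_0,w_1,\dots$ of $\C^\infty$ with $w_j\in\C^{S_j}$ and $\langle w_j,q_k\rangle=\delta_{j,k}$.

\begin{prop}\label{ptheta}
The map $E_{m_j,m_k}\mapsto w_j\otimes q_k$ is a trace-preserving isomorphism $\gl_\infty\rightarrow\gl(P)$. The induced isomorphism $\Theta:U\rightarrow U(\gl(P))$ satisfies $\Theta^{-1}(J)=J^\flat$ for every ideal $J$ of $U(\gl(P))$.
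\end{prop}

\begin{proof}
The first assertion holds because the two bases are dual. Let $g$ be the frame on $S_k$ formed by the Lagrange interpolation polynomials. Both $\Theta$ and $\iota_g$ map $\gl_{S_k}$ onto $\C^{S_k}\otimes\{q\mid\deg q\le k\}$, and both preserve the associative product. So they differ by an automorphism of a matrix algebra, which is a conjugation. Hence $\Theta^{-1}(J)\cap U(\gl_{S_k})=J_{S_k}$ for all $k$.
\end{proof}

We need a test for membership in $J^\flat$ which does not involve frames.

\begin{de}
A {\em word} of length $N$ consists of integers $n_1,\dots,n_N$ and a possibly empty sequence $k_1,\dots,k_r$ of distinct elements of $\{1,\dots,N\}$. Its {\em weight} is $n_1+\dots+n_N$. For each paired space $Q$ it defines the multilinear map $Q^N\rightarrow U(\gl(Q))$,
$$(g_1,\dots,g_N)\mapsto\Big(\prod_{k\notin\{k_1,\dots,k_r\}}g_k[n_k]\Big)(v_{n_{k_1}}\otimes g_{k_1})\cdots(v_{n_{k_r}}\otimes g_{k_r}).$$
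An {\em expression} $\Phi$ is a linear combination of words of the same length and weight. We write $\Phi_Q$ for the corresponding map.
\end{de}

Grade $U$ by $\deg E_{m,n}=n-m$. Every ideal of $U$ is graded, because on $U(\gl_S)$ the grading is given by the adjoint action of $-\sum_{m\in S}mE_{m,m}$.

\begin{lem}\label{ltest}
For each homogeneous $a\in U$ there is a finite set $\mathcal F_a$ of expressions with the following property. For every paired space $Q$ and every ideal $J$ of $U(\gl(Q))$, we have $a\in J^\flat$ if and only if $\Phi_Q$ takes values in $J$ for all $\Phi\in\mathcal F_a$.
\end{lem}

\begin{proof}
Choose a nonempty finite $S$ and $d\ge1$ with $a=\sum_{r=0}^da_r$, where $a_r$ is a combination of products of $r$ matrix units of $\gl_S$, each product having degree $\deg a$. For $g=(g_n)\in Q^S$ let $\Delta(g)=\det(g_k[n])_{k,n\in S}$, and let $C_{k,n}$ be the cofactor of $g_k[n]$. Set $\hat g_n=\sum_kC_{k,n}g_k$, so that $\hat g_n[m]=\delta_{m,n}\Delta(g)$ for $m\in S$. Define
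$$H(g)=\sum_{r=0}^d\Delta(g)^{d-r}\,a_r\big|_{E_{m,n}=v_m\otimes\hat g_n}.$$
If $\Delta(g)\ne0$, then $g'=\hat g/\Delta(g)$ is a frame and $H(g)=\Delta(g)^d\iota_{g'}(a)$. Since $H$ and $\Delta$ are polynomial and $\Delta\neq0$, we see that $a\in J^\flat$ if and only if $H(g)\in J$ for all $g\in Q^S$.

Each monomial of $H$ is a product of $N=d|S|$ factors of the form $g_k[n]$ or $v_n\otimes g_k$. The indices $n$ of these factors add up to $d\sum_{m\in S}m-\deg a$. Polarize $H$, and restrict each of the $N$ arguments to one summand $Q$ of $Q^S$. This gives finitely many maps $\Phi_Q$, where the expressions $\Phi$ do not depend on $Q$. They all take values in $J$ if and only if $H$ does.
\end{proof}

\section{Quantum vertex algebra $V(\ell,0)$ and $U(\gl_\infty)$}

In this section, we identify $V(\ell,0)$ and determine its ideals and simple quotients.

We first recall the construction in Section 3 of \cite{jl1}. The Lie algebra $\tgle$ is the direct sum of a central line $\C\bk$ and, for each $m\in\Z$, a copy of $\C((x))$ whose elements are written $\Res_xg(x)B(m,x)$. The bracket is given by
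$$[B(m,x_1),B(n,x_2)]=e^{(m-n)(x_1-x_2)}\big(B(m,x_2)-B(n,x_1)+(\epsilon_m-\epsilon_n)\bk\big).$$
The elements with $g\in\C[[x]]$ span a subalgebra $\B^+$. The module $V(\ell,0)$ is induced from the line $\C{\bf 1}$, on which $\B^+$ acts as zero and $\bk$ acts as $\ell$. Write $B(m,x)=\sum_nB(m,n)x^{-n-1}$ and $b^{(m)}=B(m,-1){\bf 1}$. By Theorem 3.11 of \cite{jl1}, $V(\ell,0)$ is a non-degenerate quantum vertex algebra whose structure is uniquely determined by $Y(b^{(m)},x)=B(m,x)$.

An {\em ideal} of a nonlocal vertex algebra is a subspace containing the coefficients of $Y(a,z)b$ and $Y(b,z)a$ whenever it contains $b$. A quotient of a weak quantum vertex algebra by an ideal is a weak quantum vertex algebra.

Define $D(v_m\otimes q)=v_m\otimes(m-s)q$ on $\gl(P)$. This is a derivation of the associative product, and $\tr\circ D=0$. Extend $D$ to a derivation of
$$V=U(\gl(P)).$$
By Borcherds' construction, $V$ is a nonlocal vertex algebra with $Y(a,z)b=(e^{zD}a)b$. Set $b_m=v_m\otimes1$. The elements $D^kb_m$ form a basis of $\gl(P)$, and $e^{zD}b_m=v_m\otimes e^{(m-s)z}$. It follows that
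\begin{equation}\label{eVrel}
[e^{zD}b_m,b_n]=e^{(m-n)z}(b_m-e^{zD}b_n).
\end{equation}

\begin{thm}\label{tstructure}
For every $\ell\in\C$ there is an isomorphism of nonlocal vertex algebras $V(\ell,0)\rightarrow V$ with $b^{(m)}\mapsto b_m-\epsilon_m\ell$. The ideals of the nonlocal vertex algebra $V$ are exactly the subspaces $\Theta(I)$, where $I$ is an ideal of $U$.
\end{thm}

\begin{proof}
Set $\psi_m(x)=e^{-mx}(B(m,x)+\epsilon_m\bk)$. The defining relations become
$$[\psi_m(x_1),\psi_n(x_2)]=e^{-nx_1}\psi_m(x_2)-e^{-mx_2}\psi_n(x_1).$$
Hence $v_m\otimes g\mapsto\Res_xg(x)\psi_m(x)$ gives an isomorphism
\begin{equation}\label{egle}
\gl(Q_{e^t})\oplus\C\bk\simeq\tgle ,
\end{equation}
under which $\B^+=\C^\infty\otimes\C[[t]]$. As $g[m]=0$ for $g\in\C[[t]]$, this is an abelian ideal. The map $g\mapsto\Res_tg(t)e^{-st}$ identifies $Q_{e^t}/\C[[t]]$ with $P$ as a paired space. Thus $\tgle/\B^+\simeq\gl(P)\oplus\C\bk$, and $B(m,x)+\epsilon_m\bk$ is sent to $v_m\otimes e^{(m-s)x}=e^{xD}b_m$.

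Consequently $V(\ell,0)=U(\gl(P))$ as a module, with $B(m,x)$ acting as $Y(b_m-\epsilon_m\ell,x)$. The two nonlocal vertex algebra structures have the same vacuum vector and agree on the generators $b^{(m)}$, so they coincide.

The ideals of the nonlocal vertex algebra $V$ are the $D$-stable ideals of the associative algebra $V$. It remains to see that every ideal is $D$-stable. Let $g$ be the Lagrange frame on $S_{k+1}$ and set $X=\sum_{n\in S_{k+1}}n\,v_n\otimes g_n$. For $m\in S_k$ and $\deg q\le k$, interpolation gives
$$X(v_m\otimes q)=m\,v_m\otimes q,\qquad(v_m\otimes q)X=v_m\otimes sq$$
in $\C^\infty\otimes P$. So $D=\ad X$ on $\Theta(U(\gl_{S_k}))$. These subalgebras exhaust $V$.
\end{proof}

From now on we identify $V(\ell,0)$ with $V$. The next lemma will be used here and in Section 5. We recall the Cauchy decomposition: the polynomial ring in the entries of a $k\times k$ matrix is a multiplicity-free $\GL_k\times\GL_k$-module, and its highest weight vectors are the products of leading principal minors.

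\begin{lem}\label{lminor}
Let $I$ be a nonzero ideal of $U$. There are $k,d\ge1$ such that for every set $T=\{n_1,n_1',\dots,n_k,n_k'\}$ of $2k$ distinct integers,
$$(E_{n_1',n_1}\cdots E_{n_k',n_k})^d\in\big(I\cap U(\gl_T)\big)+\sum_{i<j}U(\gl_T)E_{n_i',n_j}.$$
\end{lem}

\begin{proof}
By conjugation with permutation matrices, it suffices to treat one $T$. Take $0\ne a\in I\cap U(\gl_S)$ with $S=\{n_1,\dots,n_k\}$, and choose distinct $n_i'\notin S$. Conjugation by $1+t\sum_iE_{n_i',n_i}$ sends $E_{n_i,n_j}$ to $E_{n_i,n_j}+tE_{n_i',n_j}$. The top coefficient in $t$ of the conjugate of $a$ is the leading term of $a$ evaluated on the commuting elements $E_{n_i',n_j}$.

So $I$ meets the polynomial ring in these elements in a nonzero $\GL_k\times\GL_k$-stable subspace. This subspace contains a product of leading principal minors. Modulo the $E_{n_i',n_j}$ with $i<j$, such a product is a monomial in the $E_{n_i',n_i}$.
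\end{proof}

We also recall that if $e,f,h$ is an $\fsl_2$-triple and $ew=0$, then
\begin{equation}\label{esl2}
e^df^dw=d!\,G_d(h)w,\qquad\mbox{where }G_d(y)=y(y-1)\cdots(y-d+1).
\end{equation}

\begin{thm}\label{tsimple}
The maximal ideals of $V(\ell,0)$ are the ideals $\Theta(\ker\chi_c)$ for $c\in\C$. In particular, $V(\ell,0)$ is reducible for every $\ell$, and all its simple quotient algebras are one-dimensional.
\end{thm}

\begin{proof}
We must show that a nonzero proper ideal $I$ of $U$ lies in some $\ker\chi_c$. Take $k,d$ from Lemma \ref{lminor}, and fix $r\ge1$. Duflo's theorem \cite{du} states that each primitive ideal of $U(\gl_N)$ is the annihilator of an irreducible highest weight module. So for $T=\{1,\dots,N\}$, the proper ideal $I\cap U(\gl_T)$ annihilates a $\gl_T$-module with a nonzero highest weight vector $w$, of weight $\lambda$ say.

Call a pair $m<n$ in $T$ {\em close} if $\lambda_m-\lambda_n\in\{0,\dots,d-1\}$. If $n_1<n_1'<\dots<n_k<n_k'$, then Lemma \ref{lminor} and (\ref{esl2}) give $\prod_iG_d(\lambda_{n_i}-\lambda_{n_i'})=0$. Thus every $2k$-element subset of $T$ contains a close pair. By Ramsey's theorem, for large $N$ there is an $rd$-element subset all of whose pairs are close. There $\lambda$ takes at most $d$ values, so $\lambda$ has a constant value $c$ on an $r$-element subset $R$. The module $U(\gl_R)w$ has the quotient $\chi_c$, and hence $\chi_c(I\cap U(\gl_R))=0$.

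By conjugation the same holds for all $r$-element subsets of $\Z$. The numbers $c$ with this property form a nonempty Zariski closed subset of $\C$, which decreases with $r$. So some $c$ works for all $r$, and then $\chi_c(I)=0$.
\end{proof}

This disproves the conjecture in Remark 5.11 of \cite{jl1}.

\section{$\phi$-coordinated modules for a general associate}

In this section, we determine the $\phi$-coordinated modules for $V$ and for its quotients. Fix a nonzero $p(x)\in\C((x))$ and set
$$\partial=p(x)\frac{d}{dx},\qquad\partial_i=p(x_i)\frac{\partial}{\partial x_i},\qquad\phi(x,z)=e^{z\partial}x .$$
By Section 2 of \cite{li2}, every associate other than $\phi=x$ has this form. For a vector space $W$, put $\E(W)=\Hom(W,W((x)))$. The following notion is from \cite{li2}.

\begin{de}
A {\em $\phi$-coordinated module} for a nonlocal vertex algebra $A$ is a space $W$ with a linear map $Y_W:A\rightarrow\E(W)$ such that $Y_W({\bf 1},x)=1_W$ and the following holds. For $a,b\in A$ there is $k\in\N$ such that
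$$F(x_1,x_2)=(x_1-x_2)^kY_W(a,x_1)Y_W(b,x_2)$$
lies in $\Hom(W,W((x_1,x_2)))$ and satisfies
\begin{equation}\label{eaxiom}
F(\phi(x,z),x)=(\phi(x,z)-x)^kY_W(Y(a,z)b,x).
\end{equation}
\end{de}

For $F\in W((x_1,x_2))$, Taylor's formula reads
\begin{equation}\label{etaylor}
F(\phi(x,z),x)=\sum_{k\ge0}\frac{z^k}{k!}(\partial_1^kF)(x,x).
\end{equation}
The case $N=2$ of the next lemma, which is in \cite{li2}, says that this series determines $F$.

\begin{lem}\label{ldiag}
Let $F\in W((x_1,\dots,x_N))$. If $(\partial_1^{k_1}\cdots\partial_{N-1}^{k_{N-1}}F)(x,\dots,x)=0$ for all $k_i\in\N$, then $F=0$.
\end{lem}

\begin{proof}
As $p\ne0$, each $(d/dx)^k$ is a $\C((x))$-linear combination of powers of $\partial$. So the hypothesis also holds for ordinary partial derivatives, and hence for each homogeneous component $F_j$ of $F$. Now $F_j(x_1,\dots,x_{N-1},1)$ is a Laurent polynomial all of whose derivatives vanish at $(1,\dots,1)$. Thus $F_j=0$.
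\end{proof}

\begin{lem}\label{lregular}
A linear map $Y_W:V\rightarrow\E(W)$ with $Y_W(1,x)=1_W$ defines a $\phi$-coordinated module if and only if for all $a,b\in V$,
\begin{gather*}
Y_W(a,x_1)Y_W(b,x_2)\in\Hom(W,W((x_1,x_2))),\\
Y_W(a,x_1)Y_W(b,x_2)|_{x_1=x_2=x}=Y_W(ab,x),\qquad Y_W(Da,x)=\partial Y_W(a,x).
\end{gather*}
\end{lem}

\begin{proof}
By (\ref{etaylor}), these conditions imply (\ref{eaxiom}) with $k=0$. Conversely, suppose (\ref{eaxiom}) holds with $k>0$. Since $Y(a,z)b\in V[[z]]$, setting $z=0$ gives $F(x,x)=0$. So $F=(x_1-x_2)F'$ with $F'\in\Hom(W,W((x_1,x_2)))$. We may cancel $x_1-x_2$ in $W((x_1))((x_2))$, and we may cancel $\phi(x,z)-x\neq0$ in $W((x))((z))$. Thus $k$ can be replaced by $k-1$, and finally by $0$. Setting $z=0$ now gives the product formula, and taking $b=1$ gives the formula for $D$.
\end{proof}

Call $\phi$ {\em integral} if $1/p(x)\in rx^{-1}+\C[[x]]$ for some $r\in\Z$. These series are exactly the logarithmic derivatives of nonzero Laurent series. So $\phi$ is integral if and only if there is a nonzero $u\in\C((x))$ with
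$$\partial u=u.$$
In this case we fix such a $u$. A $\gl(Q_u)$-module $W$ is {\em restricted} if for all $m\in\Z$ and $w\in W$ we have $(v_m\otimes t^N\C[[t]])w=0$ for some $N$. Such a module structure is the same as a family $\psi_m(x)\in\E(W)$ $(m\in\Z)$ with
\begin{equation}\label{epsi}
[\psi_m(x_1),\psi_n(x_2)]=u(x_1)^{-n}\psi_m(x_2)-u(x_2)^{-m}\psi_n(x_1),
\end{equation}
where $v_m\otimes g$ acts as $\Res_xg(x)\psi_m(x)$.

We can now state the main theorem.

\begin{thm}\label{tmain}
{\rm(a)} Suppose that $\phi$ is integral. Then the formula
$$Y_W(b_m,x)=u(x)^m\psi_m(x)\qquad(m\in\Z)$$
defines an isomorphism between the category of $\phi$-coordinated $V$-modules and the category of restricted $\gl(Q_u)$-modules. For every such module $W$,
\begin{equation}\label{ekernel}
\ker Y_W=\Theta\big((\Ann_{U(\gl(Q_u))}W)^\flat\big).
\end{equation}
Hence for every ideal $I$ of $U$, the $\phi$-coordinated $V/\Theta(I)$-modules are the restricted $\gl(Q_u)$-modules $W$ with $I\subset(\Ann W)^\flat$.

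{\rm(b)} Suppose that $\phi$ is not integral. Then a $\phi$-coordinated $V$-module is the same as a vector space $W$ with one linear operator $T$, where $Y_W(b_m,x)=T$ for all $m\in\Z$.
\end{thm}

\begin{proof}
Let $W$ be a $\phi$-coordinated module and set $\beta_m(x)=Y_W(b_m,x)$. By Lemma \ref{lregular}, the $\beta_m$ determine $Y_W$, and a linear map between two modules is a homomorphism if and only if it intertwines the $\beta_m$. Moreover, the commutator $C_{m,n}(x_1,x_2)=[\beta_m(x_1),\beta_n(x_2)]$ lies in $\Hom(W,W((x_1,x_2)))$, and $(\partial_1^kC_{m,n})(x,x)=Y_W([D^kb_m,b_n],x)$. From (\ref{eVrel}) and (\ref{etaylor}) we get
\begin{equation}\label{ecomm}
C_{m,n}(\phi(x,z),x)=e^{(m-n)z}\big(\beta_m(x)-\beta_n(\phi(x,z))\big).
\end{equation}

We first prove (b). Suppose that $\beta_m(x_2)-\beta_{m-1}(x_1)\ne0$ for some $m$. Take a matrix coefficient $g\ne0$ of this series, and let $c$ be the same matrix coefficient of $C_{m,m-1}$. Then $c,g\in\C((x_1,x_2))$ and $c(\phi(x,z),x)=e^zg(\phi(x,z),x)$. By Lemma \ref{ldiag}, $c\ne0$. Differentiating in $z$ gives
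$$(\partial_1c)(\phi(x,z),x)=e^z(g+\partial_1g)(\phi(x,z),x).$$
Eliminating $e^z$ and using Lemma \ref{ldiag} again, we obtain $g\,\partial_1c-c\,\partial_1g=cg$. Hence $R=c/g\in\C((x_1))((x_2))$ is nonzero and satisfies $\partial_1R=R$. Any nonzero coefficient of a power of $x_2$ in $R$ solves $\partial u=u$, so $\phi$ is integral.

Thus, if $\phi$ is not integral, all $\beta_m(x)$ equal one constant operator. Conversely, any operator $T$ on $W$ gives a representation $X\mapsto(\tr X)T$ of $\gl(P)$. Its extension to $V$ vanishes on $DV$, so it satisfies the conditions of Lemma \ref{lregular}. This proves (b).

Now let $\phi$ be integral, so that $u(\phi(x,z))=e^zu(x)$. By (\ref{ecomm}) and Lemma \ref{ldiag},
$$[\beta_m(x_1),\beta_n(x_2)]=\left(\frac{u(x_1)}{u(x_2)}\right)^{m-n}\big(\beta_m(x_2)-\beta_n(x_1)\big).$$
This is (\ref{epsi}) for $\psi_m=u^{-m}\beta_m$.

Conversely, let $\psi_m(x)\in\E(W)$ satisfy (\ref{epsi}). We claim that
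\begin{equation}\label{eproducts}
\psi_{n_1}(x_1)\cdots\psi_{n_r}(x_r)w\in W((x_1,\dots,x_r))\qquad(w\in W).
\end{equation}
We use induction on $r$. Moving $\psi_{n_i}(x_i)$ to the right end produces a series whose powers of $x_i$ are bounded below. By (\ref{epsi}), each correction term is a product of $r-1$ fields in $r-1$ of the variables, multiplied by a Laurent series in the remaining variable. These terms lie in $W((x_1,\dots,x_r))$ by induction. As $i$ is arbitrary, the claim follows.

For $X=v_m\otimes q\in\gl(P)$ set $X(x)=u(x)^mq(-\partial)\psi_m(x)$, and extend linearly. Then $(DX)(x)=\partial X(x)$. We have $q(-\partial)u^{-n}=q(n)u^{-n}$. So for $X'=v_n\otimes q'$, relation (\ref{epsi}) gives
$$[X(x_1),X'(x_2)]=\left(\frac{u(x_1)}{u(x_2)}\right)^{m-n}\big(q(n)(v_m\otimes q')(x_2)-q'(m)(v_n\otimes q)(x_1)\big).$$
At $x_1=x_2=x$ this equals $[X,X'](x)$. In view of (\ref{eproducts}), the formula
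\begin{equation}\label{eYW}
Y_W(X_1\cdots X_r,x)=X_1(x_1)\cdots X_r(x_r)|_{x_1=\dots=x_r=x}
\end{equation}
therefore defines a linear map $V\rightarrow\E(W)$. It satisfies the first two conditions of Lemma \ref{lregular} by (\ref{eproducts}), and the third by the Leibniz rule. This proves the isomorphism of categories.

Finally, we prove (\ref{ekernel}). Let $\Phi$ be an expression of length $N$ and weight $\sigma$. In each of its words, replace $g_k[n]$ by $u(x_k)^{-n}$ and $v_n\otimes g_k$ by $\psi_n(x_k)$. This gives an element $\widehat\Phi$ of $\Hom(W,W((x_1,\dots,x_N)))$. On $W$ we have
$$\Phi_{Q_u}(g_1,\dots,g_N)=\Res_{x_1}\cdots\Res_{x_N}g_1(x_1)\cdots g_N(x_N)\widehat\Phi .$$
For $f_1,\dots,f_N\in P$, formula (\ref{eYW}) and the identity $f(n)=u^nf(-\partial)u^{-n}$ give
$$Y_W(\Phi_P(f_1,\dots,f_N),x)=u(x)^\sigma\big(f_1(-\partial_1)\cdots f_N(-\partial_N)\widehat\Phi\big)(x,\dots,x).$$
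By the first formula, $\Phi_{Q_u}$ takes values in $\Ann W$ if and only if $\widehat\Phi=0$. By the second formula and Lemma \ref{ldiag}, $\Phi_P$ takes values in the ideal $\ker Y_W$ if and only if $\widehat\Phi=0$. Lemma \ref{ltest} now gives $(\ker Y_W)^\flat=(\Ann W)^\flat$, and Proposition \ref{ptheta} gives (\ref{ekernel}).
\end{proof}

For $p=1$ we have $u=e^x$, and by (\ref{egle}) we recover Theorem 3.12 of \cite{jl1}. For $p=x^k$, the associate is integral exactly when $k\le1$.

For $p=x$ we have $u=x$. The elements $t^{n-1}$ form a frame on every $S$, and $v_m\otimes t^{n-1}$ corresponds to $E_{m,n}$. So restricted $\gl(Q_t)$-modules are restricted $\gl_\infty$-modules, $u^m\psi_m=E(m,x)$, and $(\Ann W)^\flat=\Ann_UW$. The image $Y_W(V)$ is the weak quantum vertex algebra generated by the fields $E(m,x)$ on $W$ (see the proof of Theorem 4.4 in \cite{jl1}). We denote it by $V_W$.

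\begin{coro}\label{cmain}
Let $\phi=xe^z$ and let $I$ be an ideal of $U$. The $\phi$-coordinated $V(\ell,0)/\Theta(I)$-modules are exactly the restricted $\tgl$-modules of level $\ell$ annihilated by $I$, where $Y_W(b^{(m)},x)=\sum_n\widetilde E_{m,n}x^{m-n}$. For every restricted module $W$ we have $V_W\simeq V/\Theta(\Ann_UW)$.
\end{coro}

In general the quotients are only known to be weak quantum vertex algebras, for the following reason. Recall from \cite{ek} that $A$ is {\em non-degenerate} if for all $N$ the map
$$Z_N(a_1\otimes\dots\otimes a_N\otimes f)=fY(a_1,x_1)\cdots Y(a_N,x_N){\bf 1}$$
is injective on $A^{\otimes N}\otimes\C((x_1))\cdots((x_N))$.

\begin{prop}
If $J\neq0$ is an ideal of $V$ and $\dim V/J>1$, then $V/J$ is degenerate.
\end{prop}

\begin{proof}
Suppose first that $1$ and the $b_m$ are linearly dependent modulo $J$. Since $\gl_\infty$ has trivial center, $J$ contains a nonzero Lie ideal of $\gl(P)$, and hence all traceless elements. Then $D=0$ on $V/J$, so $Z_2$ annihilates $(a\otimes1-1\otimes a)\otimes1$ for every $a$.

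Otherwise, apply Lemma \ref{ltest} to a nonzero homogeneous element of $J^\flat$. We get an expression $\Phi$ such that $\Phi_P$ is nonzero and takes values in $J$. Using the Lie bracket, we may assume that $k_1<\dots<k_r$ in all its words. Substitute $g_k=e^{-sx_k}$. Then $g_k[n]=e^{-nx_k}$ and $v_n\otimes g_k=e^{-nx_k}e^{x_kD}b_n$. So a word becomes
$$Z_N(a_1\otimes\dots\otimes a_N\otimes e^{-n_1x_1-\dots-n_Nx_N}),\qquad a_k\in\{1,b_{n_k}\}.$$
Distinct words give linearly independent tensors over $V/J$. Thus $\Phi$ yields a nonzero element of $\ker Z_N$.
\end{proof}

\section{Weak quantum vertex algebras associated to irreducible modules}

In this section, we take $\phi=xe^z$ and determine $V_W$ for all irreducible restricted modules $W$. By Corollary \ref{cmain}, this amounts to finding their annihilators.

We begin with normal ordering (cf. \cite{ol}, \cite{ok}). For $X_1,\dots,X_r\in\gl_\infty$, let $\NO(X_1,\dots,X_r)$ act on each $(\C^\infty)^{\otimes n}$ as
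$$\sum X_1^{(i_1)}\cdots X_r^{(i_r)},$$
where the sum is over distinct positions $i_1,\dots,i_r$ and $X^{(i)}$ acts on the $i$th factor. This is symmetric in the $X_i$, and
\begin{equation}\label{erec}
\NO(X_1,\dots,X_r)X=\NO(X_1,\dots,X_r,X)+\sum_i\NO(X_1,\dots,X_iX,\dots,X_r),
\end{equation}
where $X_iX$ is the matrix product. A nonzero element of $S^r(\gl_\infty)$ acts in this way as zero for $n<r$ and as a nonzero operator for $n=r$. With (\ref{erec}) and the P-B-W theorem, this shows that $U$ acts faithfully on the tensor algebra, and that $\NO$ is a linear isomorphism $S(\gl_\infty)\rightarrow U$. It preserves leading terms and commutes with conjugations.

For a partition $\mu$, let $\Sch_\mu$ be the Schur functor. The Cauchy decomposition is
$$S(\gl_\infty)=\bigoplus_\mu M_\mu,\qquad M_\mu=\Sch_\mu(\C^\infty)\otimes\Sch_\mu(\C^\infty_*).$$
By Theorem 4.1 of \cite{dep}, the ideal of $S(\gl_\infty)$ generated by $M_\mu$ is $\bigoplus_{\nu\supset\mu}M_\nu$. We also use the branching rule
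\begin{equation}\label{ebranch}
\Sch_\lambda(A\oplus B)=\bigoplus_{\nu\subset\lambda}\Sch_\nu(A)\otimes\Sch_{\lambda/\nu}(B),
\end{equation}
where $\Sch_{\lambda/\nu}(B)\neq0$ if and only if no column of $\lambda/\nu$ is longer than $\dim B$.

A {\em diagram} is a sequence $\pi_1\ge\pi_2\ge\cdots$ in $\N\cup\{\infty\}$. Write $\mu\subset\pi$ if $\mu_i\le\pi_i$ for all $i$, and set
$$I_\pi=\bigoplus_{\mu\not\subset\pi}\NO(M_\mu),\qquad K_\mu=\bigoplus_{\nu\supset\mu}\NO(M_\nu).$$

\begin{lem}\label{lyoung}
The space $I_\pi$ is the annihilator of $\bigoplus_{\lambda\subset\pi}\Sch_\lambda(\C^\infty)$. If $\lambda$ is a partition, then $I_\lambda$ is the annihilator of $\Sch_\lambda(\C^\infty)$. The space $K_\mu$ is the ideal generated by $\NO(M_\mu)$.
\end{lem}

\begin{proof}
Let $|\mu|=r$. On $(\C^\infty)^{\otimes r}$, the elements of $\NO(M_\mu)$ are operators supported on the $\mu$-isotypic component for the symmetric group, and the nonzero ones act nontrivially on $\Sch_\mu(\C^\infty)$. On higher tensor powers they are sums of such operators acting on $r$ of the factors. By the branching rule for symmetric groups, $\NO(M_\mu)$ annihilates $\Sch_\lambda(\C^\infty)$ unless $\mu\subset\lambda$.

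If $a\notin I_\pi$, choose $\mu\subset\pi$ of minimal size such that $a$ has a nonzero component in $\NO(M_\mu)$. Then $a$ acts on $\Sch_\mu(\C^\infty)$ as this component, which is nonzero. This proves the first assertion. The second follows because, by (\ref{ebranch}), $\Sch_\lambda(\C^\infty)$ contains $\Sch_\nu(\C^T)$ for all $\nu\subset\lambda$ and all finite $T$.

Finally, $K_\mu=\bigcap_{\lambda\not\supset\mu}I_\lambda$ is an ideal. By \cite{dep} its leading terms are generated by $M_\mu$. So it is generated by $\NO(M_\mu)$, by induction on the degree.
\end{proof}

We define
$$V_\pi=V/\Theta(I_\pi).$$
The key step is that a non-faithful irreducible restricted module is restricted uniformly in the row index.

\begin{prop}\label{puniform}
Let $W$ be an irreducible restricted module with $\Ann_UW\ne0$. Then there is $c\in\C$ with the following property: for each $w\in W$ there is $N$ such that
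$$E_{m,n}w=c\,\delta_{m,n}w\qquad\mbox{for all }m\in\Z\mbox{ and all }n\ge N.$$
\end{prop}

\begin{proof}
Say that a statement about $(n,n')$ holds {\em eventually} if for each sufficiently large $n$ it holds for all sufficiently large $n'$. Consider elements $X_{n,n'}\in U(\gl_{\{n,n'\}})$. They commute with any given element of $U$ when $n,n'$ are large, and $W$ is irreducible. So ``$X_{n,n'}w=0$ eventually'' holds either for all $w$ or for no nonzero $w$. In the second case, given $w\ne0$ and $r$, we can choose $n_1<n_1'<\dots<n_r<n_r'$ one after another, each as large as we like in terms of the earlier ones, so that
\begin{equation}\label{estar}
X_{n_r,n_r'}\cdots X_{n_1,n_1'}w\ne0 .
\end{equation}

Fix $w\ne0$, and take $k,d$ from Lemma \ref{lminor} for $I=\Ann_UW$. We claim that $E_{n',n}^dw=0$ eventually. Otherwise we get (\ref{estar}) with $X_{n,n'}=E_{n',n}^d$ and $r=k$. Since $W$ is restricted, we may also arrange that $E_{n_i',n_j}w=0$ for $i<j$. This contradicts Lemma \ref{lminor}.

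Set $H_{n,n'}=E_{n,n}-E_{n',n'}$. As $E_{n,n'}w=0$ eventually, (\ref{esl2}) shows that $G_d(H_{n,n'})w=0$ eventually. We next claim that $H_{n,n'}w=0$ eventually. Otherwise we get (\ref{estar}) with $X=H$ and $r=d$. We may arrange that $G_d(H_{m,n})w=0$ for all pairs $m<n$ among the $2d$ chosen indices. These operators $H_{m,n}$ commute. On the space that they generate from $w$, they are diagonalizable with eigenvalues in $\{0,\dots,d-1\}$. By (\ref{estar}) there is a joint eigenvector on which every $H_{n_i,n_i'}$ has eigenvalue at least $1$. On this vector
$$H_{n_1,n_d'}=\sum_{i=1}^dH_{n_i,n_i'}+\sum_{i=1}^{d-1}H_{n_i',n_{i+1}}$$
has eigenvalue at least $d$, a contradiction.

It follows that for every $w$, the vector $E_{n,n}w$ is independent of $n$ for $n$ large. This stable value defines an endomorphism of the module $W$. Since $W$ is irreducible of countable dimension, it is a scalar $c$.

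Moreover, eventually $w$ generates a finite-dimensional module of highest weight $0$ for the $\fsl_2$ spanned by $E_{n,n'},H_{n,n'},E_{n',n}$. So $E_{n',n}w=0$ eventually. Now let $n$ be large and let $m\neq n$ be arbitrary. For $n'$ large, both $E_{m,n'}$ and $E_{n',n}$ annihilate $w$, and hence so does their bracket $E_{m,n}$.
\end{proof}

\begin{prop}\label{psum}
Let $W$ be a module such that for each $w\in W$ there is $N$ with $E_{m,n}w=0$ for all $m\in\Z$ and $n\ge N$. Then $\Ann_UW$ is a sum of some of the spaces $\NO(M_\mu)$.
\end{prop}

\begin{proof}
Let $A\in S(\gl_S)$ with $S$ finite and $\NO(A)\in\Ann_UW$. For families $\xi_m\in\C^\infty$ and $\eta_m\in\C^\infty_*$ $(m\in S)$, let $A(\xi,\eta)$ be the result of substituting $\xi_m\otimes\eta_n$ for $E_{m,n}$. If $\langle\xi_m,\eta_n\rangle=\delta_{m,n}$, then $A(\xi,\eta)$ is conjugate to $A$, so $\NO(A(\xi,\eta))\in\Ann_UW$. We show that this holds for arbitrary $\xi,\eta$.

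Fix $w$ and its bound $N$. Choose distinct integers $m'\ge N$ $(m\in S)$ outside the supports of all $\xi_n$ and $\eta_n$. For $t\in\C^\times$ set
$$\xi_m'=\xi_m+tv_{m'},\qquad\eta_n'=\eta_n+t^{-1}\sum_{m\in S}\big(\delta_{m,n}-\langle\xi_m,\eta_n\rangle\big)v_{m'}^* .$$
Then $\langle\xi_m',\eta_n'\rangle=\delta_{m,n}$, so $\NO(A(\xi',\eta'))w=0$.

By (\ref{erec}) and induction on $r$, we have $\NO(X_1,\dots,X_r)w=0$ whenever some $X_i$ lies in $\C^\infty\otimes v_{m'}^*$. Therefore $\NO(A(\xi',\eta))w=0$ for all $t\neq0$. This vector is polynomial in $t$, so it also vanishes at $t=0$.

Thus $\NO^{-1}(\Ann_UW)$ is stable under independent linear substitutions in $\C^\infty$ and $\C^\infty_*$. By the Cauchy decomposition it is a sum of spaces $M_\mu$.
\end{proof}

Let $\tau_c$ be the automorphism of $U$ with $\tau_c(X)=X-c\tr X$ for $X\in\gl_\infty$. Since $\Theta$ preserves traces and $\tr\circ D=0$, the map $\Theta\tau_c\Theta^{-1}$ is an automorphism of the nonlocal vertex algebra $V$.

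\begin{thm}\label{tyoung}
The annihilators of irreducible restricted modules are exactly the ideals $\tau_c(I_\pi)$, where $c\in\C$ and $\pi$ is a diagram. The ideal determines $\pi$. Consequently, for every irreducible restricted module $W$ we have $V_W\simeq V_\pi$ for some $\pi$, and every $V_\pi$ occurs.
\end{thm}

\begin{proof}
Let $W$ be irreducible and restricted. If $\Ann_UW=0$, take $\pi=(\infty,\infty,\dots)$. Otherwise, by Proposition \ref{puniform}, after twisting by some $\tau_c$ we may apply Proposition \ref{psum}. Then $\Ann_UW=\bigoplus_{\mu\notin\Lambda}\NO(M_\mu)$ for a nonempty set $\Lambda$ of partitions.

By Lemma \ref{lyoung}, $\mu\notin\Lambda$ if and only if $K_\mu\subset\Ann_UW$. So $\Lambda$ is closed under taking subpartitions. It is closed under unions, because $\Ann_UW$ is prime and $K_\mu K_\nu\subset K_\mu\cap K_\nu=K_{\mu\cup\nu}$. Hence $\Lambda=\{\mu\mid\mu\subset\pi\}$ with $\pi_i=\sup_{\mu\in\Lambda}\mu_i$. Since $\tau_c$ does not change leading terms, $\tau_c(I_\pi)$ determines $\pi$.

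Conversely, let $\pi$ be a diagram. Choose partitions $\lambda^{(0)}\subset\lambda^{(1)}\subset\cdots$ with union $\pi$, each step adding at most one box. Set $T_k=\{m\in\Z\mid m\ge-k\}$ and $W_k=\Sch_{\lambda^{(k)}}(\C^{T_k})$. Then $W_k$ is an irreducible $\gl_{T_k}$-module, and by (\ref{ebranch}) it embeds in $W_{k+1}$. The union $W$ is an irreducible $\gl_\infty$-module.

Given $w\in W$ and $m\in\Z$, choose $k$ with $w\in W_k$ and $m\in T_k$. As $W_k$ lies in a tensor power of $\C^{T_k}$, we have $E_{m,n}w=0$ for $n$ large. So $W$ is restricted. Apply Lemma \ref{lyoung} with the index set $T_k$ in place of $\Z$. It shows that $a\in U$ annihilates $W$ if and only if $a\in I_{\lambda^{(k)}}$ for all large $k$, that is, $a\in I_\pi$. Twisting $W$ gives the ideals $\tau_c(I_\pi)$. The last assertion follows from Corollary \ref{cmain}.
\end{proof}

Let $\ell$ be a positive integer. A {\em standard module of level $\ell$} is an irreducible highest weight $\tgl$-module of level $\ell$ with the following property. The eigenvalues $\lambda_m$ of the $E_{m,m}$ on the highest weight vector are weakly decreasing integers, equal to $\ell$ for $m\ll0$ and to $0$ for $m\gg0$. Such modules are restricted. The following is the counterpart of the description of simple affine vertex algebras in \cite{fz}.

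\begin{coro}
Let $J_\ell$ be the ideal of $V(\ell,0)$ generated by the element
$$b^{(1)}(b^{(1)}-1)\cdots(b^{(1)}-\ell),$$
the products being $(-1)$st products. For every standard module $W$ of level $\ell$,
$$V_W\simeq V(\ell,0)/J_\ell=V_{(\ell,\ell,\dots)}.$$
The $\phi$-coordinated modules for this quotient are the restricted modules of level $\ell$ on which every $E_{m,m}$ is diagonalizable with eigenvalues in $\{0,\dots,\ell\}$.
\end{coro}

\begin{proof}
We have $b^{(1)}=b_1=\iota_g(E_{1,1})$ for the frame $g_1=1$ on $\{1\}$. So by Proposition \ref{ptheta}, $\Theta^{-1}(J_\ell)$ is generated by $G_{\ell+1}(E_{1,1})$. By (\ref{erec}) this element is $\NO(E_{1,1},\dots,E_{1,1})$, with $\ell+1$ arguments.

Its conjugates are the images under $\NO$ of the powers $(\xi\otimes\eta)^{\ell+1}$ with $\langle\xi,\eta\rangle=1$. By homogeneity and Zariski density, these powers span $M_{(\ell+1)}$. Hence $\Theta^{-1}(J_\ell)=K_{(\ell+1)}=I_{(\ell,\ell,\dots)}$. All $E_{m,m}$ are conjugate, so the last assertion follows from Corollary \ref{cmain}.

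A standard module $W$ is the union of the $\gl_T$-modules $\Sch_{\lambda|_T}(\C^T)$, with $T$ running over finite intervals. So it is annihilated by $G_{\ell+1}(E_{1,1})$. By (\ref{ebranch}) it contains $\Sch_\mu(\C^S)$ for every finite $S$ and every $\mu$ with $\mu_1\le\ell$. Thus $\Ann_UW=I_{(\ell,\ell,\dots)}$ by Lemma \ref{lyoung}.
\end{proof}

\section{Vacuum modules and category $C_{\rm fin}$}

In this section, we take up the remaining questions in Section 5 of \cite{jl1}.

A {\em vacuum module} is a $\tgle$-module generated by a vector annihilated by $\B^+$. For $\lambda:\Z\rightarrow\C$, let $M(\ell,\lambda)$ be the module induced from the character of $\B^+\oplus\C\bk$ with $\bk\mapsto\ell$ and $\Res_xg(x)B(n,x)\mapsto g(0)\lambda_n$. Jiang and Li asked for the irreducible vacuum modules. They also asked when $M(\ell,\lambda)$ is irreducible, and whether it has a unique maximal submodule.

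\begin{prop}
{\rm(a)} For each $\ell$, the isomorphism classes of irreducible vacuum modules of level $\ell$ are in bijection with those of all irreducible $\gl_\infty$-modules.

{\rm(b)} For all $\ell$ and $\lambda$, the module $M(\ell,\lambda)$ has uncountably many maximal submodules. In particular, it is never irreducible.
\end{prop}

\begin{proof}
(a) Since $\B^+$ is an ideal, it annihilates every vacuum module. Now use $\tgle/\B^+\simeq\gl_\infty\oplus\C\bk$.

(b) We use the identification (\ref{egle}), under which the character sends $v_n\otimes g$ to $g(0)\lambda_n$ for $g\in\C[[t]]$. Choose $v=\sum c_nv_n\neq0$ with $\sum c_n\lambda_n=0$, and set $X=v\otimes t^{-1}$. For $g\in\C[[t]]$ we have $[X,v_n\otimes g]=v\otimes g$, on which the character vanishes.

So for each $c\in\C$ the character extends to $\B^+\oplus\C\bk\oplus\C X$ with $X\mapsto c$. The module induced from this extension is a nonzero cyclic quotient of $M(\ell,\lambda)$. Hence some maximal submodule of $M(\ell,\lambda)$ contains $(X-c)w$, where $w$ is the generator. No proper submodule contains this vector for two values of $c$.
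\end{proof}

The category $C_{\rm fin}$ consists of the modules $W$ such that for all $m$ and $w$ we have $E_{m,n}w=0$ for all but finitely many $n$. By (\ref{eshift}) it contains modules of every level, contrary to the expectation in \cite{jl1}.

Let $\mathcal C$ be the subcategory of modules such that for each $w$ there is a finite set $S$ with $E_{m,n}w=0$ for all $m\in\Z$ and $n\notin S$. In Section 3 of \cite{jl2}, the irreducible objects of $\mathcal C$ are classified in terms of irreducible $\gl_S$-modules with $S$ finite.

\begin{prop}\label{pcfin}
An irreducible module $W$ in $C_{\rm fin}$ has nonzero annihilator in $U$ if and only if $W\otimes\chi_{-c}$ lies in $\mathcal C$ for some $c\in\C$.
\end{prop}

\begin{proof}
Suppose $\Ann_UW\neq0$. Apply Proposition \ref{puniform} to $W$ and to its twist by $E_{m,n}\mapsto E_{-m,-n}$. We get a constant $c$ for $n\gg0$ and a constant $c'$ for $n\ll0$. For $w\neq0$ and $m\ll0\ll n$, both $E_{m,n}$ and $E_{n,m}$ annihilate $w$. Taking their bracket gives $c=c'$, so $W\otimes\chi_{-c}$ lies in $\mathcal C$.

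Conversely, let $W$ in $\mathcal C$ be generated by $w$, with finite set $S$. Let $\mu$ be the column of length $|S|+1$. Then $M_\mu$ is spanned by minors of size $|S|+1$, each of which has a column index outside $S$. By (\ref{erec}), $\NO(M_\mu)w=0$. Since $\NO(M_\mu)$ is stable under the adjoint action, it annihilates $W$.
\end{proof}

\begin{rem}
Proposition \ref{pcfin} and \cite{jl2} classify the non-faithful irreducible modules in $C_{\rm fin}$. Faithful ones also exist. Indeed, take an irreducible highest weight module for the ordering $m_0,m_1,\dots$ of $\Z$. It lies in $C_{\rm fin}$, and by Proposition \ref{pcfin} it is faithful if its highest weight is not eventually constant. We do not classify the faithful irreducible modules. We have also not treated $\phi$-coordinated quasi modules.
\end{rem}

\end{document}
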